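# Degrees of freedom in flat twisted geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems of $p$-simplices coupled by dihedral angles, in which neighbouring faces must agree in area but not in shape. For every closed oriented triangulation of dimension $p\ge2$, we prove that near a generic polyhedral configuration the flat sector has exactly one degree of freedom per face. We obtain two complete sets of coordinate-free variables: the face areas, or all but one of the dihedral angles together with a scale. We also count the degrees of freedom for triangulations with boundary and for arbitrary convex polytopes, and the number removed by shape matching.

## I. INTRODUCTION

Regge calculus [1] describes a geometry by the edge lengths of flat simplices. Loop quantum gravity leads to the larger class of twisted geometries [2], where two adjacent cells share the area of their common face but may assign it different shapes. Comparing the two descriptions, or coarse-graining either one, requires knowing how many variables are independent.

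Ariwahjoedi, Kosasih, Rovelli and Zen [3] treated $p$-simplices as particles of space coupled by $(p+1)$-dimensional dihedral angles. Imposing shape matching and the dihedral angle formula, they counted the degrees of freedom of four Pachner-move configurations. They left the twisted case as further work.

The difficulty is to decide which constraints are independent. For one 4-simplex, Dittrich and Speziale [4] checked the rank of the area-angle constraints at particular configurations. For general graphs, Donà, Fanizza, Sarno and Speziale [5] pointed out the obstacle that dependent constraints pose to such counts. Assanioussi and Bahr [6] later estimated the dimension of the space of bivector geometries by subtracting equations from variables, and found the number of links. We know of no proof of this count for arbitrary triangulations, nor of a result identifying the independent variables.

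In mathematics, the closest results concern simplices that stay glued to each other. They include generic rigidity under edge lengths [7], under face volumes [8], and, for triangulated 2-spheres, under dihedral angles [9]. Twisted deformations let the simplices come apart, so these results do not control them.

This article proves the count and identifies the variables, with no assumption of convexity or spherical topology. The main tool is a lemma on a quadratic form attached to the faces. We prove it by adapting the characteristic-two differentiation method that Papadakis and Petrotou introduced for face rings [10] (see also [11,12]). Section II sets up the coupling procedure. Section III contains the results, and Section IV concludes. The longer proofs are in the appendices.

## II. DISCRETE GEOMETRY

Let $K$ be a compact, connected, oriented $p$-manifold, $p\geq2$, triangulated as a simplicial complex. We call its $p$-simplices *simplices*, its $(p-1)$-simplices *faces* and its $(p-2)$-simplices *hinges*. It has $n$ simplices, $V$ vertices and first Betti number $b_1$. Of its $F$ faces, $F_i$ are interior and $F_b$ lie on the boundary. We put

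$$\kappa=\frac{p(p+1)}2 .$$

This is both the number of edges of a simplex and the dimension of $SO(p+1)$.

### A. Simplices and forms

A simplex $t$ is *placed* in $\mathbb R^{p+1}$ by giving $p$ independent edge vectors. Its position is not recorded. The orientation of $t$ determines a unit normal $N_t$.

Each face $f\subset t$ has an oriented area form $\mathbf a_{t,f}$, the wedge product of its edge vectors divided by $(p-1)!$. Up to a fixed sign, the Hodge dual of this form is $A_{t,f}\,N_t\wedge\nu_{t,f}$. Here $A_{t,f}$ is the area, meaning the $(p-1)$-volume, and $\nu_{t,f}$ is the outward unit normal of $f$ within $t$. Each simplex satisfies closure:

$$\sum_{f\subset t}A_{t,f}\,\nu_{t,f}=0 .\tag{1}$$

### B. Couplings and dihedral angles

First give each simplex its own copy of $\mathbb R^{p+1}$, its frame. A *coupling* across $f=t\cap t'$ is an orientation-preserving isometry between the two frames that aligns the planes of the two copies of $f$, with opposite orientations. It consists of a twist in $SO(p-1)$ and a signed exterior dihedral angle $\theta_f$, defined by

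$$N_{t'}=\cos\theta_f\,N_t+\sin\theta_f\,\nu_{t,f}.$$

### C. Constraints

We impose two constraints.

* *Area matching:* $A_{t,f}=A_{t',f}=:A_f$.
* *Flatness:* the product of the couplings along every closed chain of simplices is the identity.

For simply connected $K$ it is enough to impose flatness around the interior hinges. For three shape-matched simplices around a hinge, it gives the dihedral angle formula used in [3].

Flatness identifies all frames with one $\mathbb R^{p+1}$, uniquely up to a rotation. The constrained system is therefore a family of placed simplices satisfying

$$\mathbf a_{t,f}=-\mathbf a_{t',f}\qquad\text{for every interior face } f=t\cap t'.\tag{2}$$

We write $\mathcal T(K)$ for the set of these *flat twisted geometries* modulo $SO(p+1)$. For $p=3$ they are the bivector geometries of a spin foam vertex [6].

*Shape matching* requires in addition that each coupling identify the two copies of the face vertex by vertex. It defines the Regge sector $\mathcal R(K)\subset\mathcal T(K)$.

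Where $\sin\theta_f\ne0$, differentiating $\cos\theta_f=N_t\cdot N_{t'}$ gives $\delta\theta_f=-\nu_{t,f}\cdot\delta N_t-\nu_{t',f}\cdot\delta N_{t'}$. For closed $K$, closure then gives the Schläfli relation on $\mathcal T(K)$:

$$\sum_f A_f\,d\theta_f=0 .\tag{3}$$

## III. COORDINATE-FREE VARIABLES

Positions $q_v\in\mathbb R^{p+1}$ of the vertices in general position define a point $q$ of $\mathcal R(K)$. The resulting hypersurface may be non-convex and may intersect itself. A statement holds for *generic* $q$ if it holds outside a proper algebraic subset, depending on $K$, of the space of positions.

### A. Closed systems

**Theorem 1.** *Let $K$ be closed and $q$ generic. Near $q$:*

*(a) $\mathcal T(K)$ is a smooth manifold of dimension $F$.*

*(b) The $F$ areas are local coordinates. Thus every nearby assignment of areas is realized by exactly one nearby flat twisted geometry.*

*(c) The differentials of the $F$ dihedral angles satisfy no linear relation other than (3). Any $F-1$ of the angles, together with any one area, are local coordinates.*

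The proof is in Appendices A–C. Part (b) is necessarily local and generic. The area-length system of a single 4-simplex already has several solutions [13], and it degenerates at a 4-simplex of the hypercubic lattice [4].

The theorem has a variational form. For fixed areas, consider the function of the unit normals

$$S(N)=\sum_f A_f\,\theta_f(N),$$

where $\theta_f(N)=\pm\arccos(N_t\cdot N_{t'})$, with the sign it has at $q$. Its stationary points are the solutions of closure. For $p=3$ it is the phase of the Barrett–Crane vertex, whose Hessian was computed for the 4-simplex in [14].

**Corollary.** *For closed $K$ and generic $q$, the Hessian of $S$ is nondegenerate modulo rotations. The stationary value of $S$ is locally a smooth function of the $F$ independent areas, and its Hessian $\partial\theta_f/\partial A_{f'}$ has corank one.*

### B. Systems with boundary

**Theorem 2.** *Let $K$ have nonempty boundary and let $q$ be generic. Near $q$, $\mathcal T(K)$ is a smooth manifold with*

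$$\dim\mathcal T(K)=F_i+p\,F_b-\kappa ,\tag{4}$$

*and all $F$ areas can be varied independently.*

### C. Convex systems

For convex polytopes the count needs no genericity, and the particles need not be simplices. Let $P\subset\mathbb R^{p+1}$ be a convex polytope of dimension $p+1$. Label its facets by $t$ and its $F$ faces of dimension $p-1$ by $f$.

Define $\mathcal T(P)$ as the set of unit normals $N_t$ and positive areas $A_f$ satisfying (1), modulo rotations. Here $\nu_{t,f}$ is the normalized projection of $N_{t'}$ onto $N_t^\perp$. By Minkowski's theorem, each solution near $P$ describes one convex $p$-polytope for every $t$. For simplicial $P$ this agrees locally with the earlier definition.

**Theorem 3.** *For every convex polytope $P$, the space $\mathcal T(P)$ is a smooth manifold of dimension $F$ near $P$.*

This is a short consequence of Izmestiev's theorem on the Hessian of the volume [15]. Together with Theorem 1(a), it proves the dimension estimate of [6] in these two settings. Theorems 2 and 3 are proved in Appendix D.

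### D. Calculating the degrees of freedom

The Regge sector is elementary to count. The simplices containing a given edge are connected through faces containing that edge, so shape matching gives each edge a single vector. These vectors sum to zero around each triangle. Conversely, any such assignment that is nondegenerate on each simplex is a shape-matched solution of (2). Closed 1-cochains form a space of dimension $V-1+b_1$, so

$$\dim\mathcal R(K)=(p+1)(V-1+b_1)-\kappa .\tag{5}$$

For the 3-sphere this is the number $4V-10$ familiar from canonical Regge calculus [16].

In the bookkeeping of [3], the twisted system has $n\kappa$ particle variables and $F_i\big[1+\binom{p-1}2\big]$ coupling variables. There are $F_i$ area constraints. There are also $\kappa(F_i-n+1)$ flatness constraints, $\kappa$ for each independent cycle of the dual graph. Using $(p+1)n=2F_i+F_b$, variables minus constraints gives the right-hand side of (4).

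This naive count is therefore exact when there is a boundary. For a closed system it is too small by exactly $\kappa$. Table 1 gives examples. The Regge entries in its first three rows reproduce those of [3].

| $K$ | $p$ | $n$ | $F_i$ | $F_b$ | $\dim\mathcal R$ | $\dim\mathcal T$ |
|---|---|---|---|---|---|---|
| 3-1 move | 2 | 3 | 3 | 3 | 6 | 6 |
| 4-1 move | 3 | 4 | 6 | 4 | 10 | 12 |
| 3-2 move | 3 | 3 | 3 | 6 | 10 | 15 |
| seven-vertex torus | 2 | 14 | 21 | 0 | 21 | 21 |
| boundary of the 4-simplex | 3 | 5 | 10 | 0 | 10 | 10 |
| boundary of the 16-cell | 3 | 16 | 32 | 0 | 22 | 32 |
| boundary of the 600-cell | 3 | 600 | 1200 | 0 | 470 | 1200 |

*TABLE 1. Degrees of freedom with and without shape matching.*

For a closed 3-manifold with $E$ edges, we have $F=2n=2(E-V)$. The number of degrees of freedom removed by shape matching is then

$$\dim\mathcal T-\dim\mathcal R=2E-6V+10-4b_1\ \ge\ 2(V-5)+16\,b_1 .\tag{6}$$

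The inequality uses the bound $E\ge4V-10+10b_1$ for connected closed orientable 3-manifolds [17]. Hence, among these triangulations, area matching and flatness imply shape matching near a generic $q$ only for the boundary of the 4-simplex.

## IV. CONCLUSIONS

We have obtained (1) the number of degrees of freedom of flat twisted geometries on every oriented triangulated manifold and every convex polytope, (2) two complete sets of coordinate-free variables for closed triangulations, and (3) the exact number of degrees of freedom removed by shape matching on a triangulation.

These results are local, near polyhedral configurations, and they assume trivial rotational holonomy. It remains to treat components of $\mathcal T(K)$ that contain no Regge geometry, and nontrivial holonomy along non-contractible loops.

## APPENDIX A: THE CONSTRAINTS IN GRAPH COORDINATES

In Appendices A–C we use only the following properties of $K$: it is a pure simplicial complex, every face lies in exactly two simplices, these induce opposite orientations on it, and the dual graph is connected.

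**Step 1: One simplex.** Write $q_v=(y_v,h_v)$ with $y_v\in\mathbb R^p$. Let $[t]$ be the determinant with columns $(1,y_v)$, $v\in t$, ordered according to the orientation of $t$. Let $\lambda^t_v$ be the barycentric coordinates of the projected simplex. Define covectors on $\mathbb R^p$ by

$$\xi_t=\sum_{v\in t}h_v\,d\lambda_v^t,\qquad w_{t,f}=-[t]\,d\lambda^t_v\quad(f=t\setminus v).$$

The components of $w_{t,f}$ are minors that depend only on $f$ and its induced orientation. The $p+1$ covectors $w_{t,f}$ sum to zero, and any $p$ of them form a basis. Contracting the volume form with $\mathbf a_{t,f}$ gives a fixed multiple of $(dh-\xi_t)\wedge w_{t,f}$.

These quantities depend only on the edge vectors. The map from the projected edge vectors to $p$ of the $w_{t,f}$ is, up to sign, the cofactor map of $GL(p)$. It is a local diffeomorphism for $p\ge2$. So $\xi_t$ and the $w_{t,f}$, subject to $\sum_fw_{t,f}=0$, are local coordinates on placed simplices.

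**Step 2: Coupling.** Direct each dual edge $f$ from a simplex $t$ to a simplex $t'$. Put $w_f=w_{t,f}$ and $\Delta x_f=x_{t'}-x_t$. For a function $z$ on the faces, let $(\operatorname{div}z)_t$ be the sum over outgoing faces minus the sum over incoming faces. Call $z$ a *flow* if $\operatorname{div}z=0$. Summation by parts gives

$$\sum_f z_f\,\Delta x_f=0\qquad\text{for every flow } z \text{ and every } x.\tag{A1}$$

Equation (2) says that $w_{t',f}=-w_{t,f}$ and $\Delta\xi_f\wedge w_f=0$. Near $q$, the constraints are therefore

$$\operatorname{div}w=0,\qquad \Delta\xi_f=r_f\,w_f ,\tag{A2}$$

with scalars $r_f$ that are nonzero for generic $q$. Eliminate $w$ and put $c_f=1/r_f$. This leaves $pn$ equations in the $pn+F$ variables $(\xi,c)$:

$$C_t:=\sum_{t'\text{ adjacent to }t}c_{t\cap t'}\,(\xi_{t'}-\xi_t)=0 .\tag{A3}$$

For any vector $u$ and antisymmetric matrix $J$ we have identically

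$$\sum_t(u+J\xi_t)\cdot C_t=0 .\tag{A4}$$

By (A2), the $\xi_t$ of one simplex and any $p$ of its neighbours are affinely independent. Hence (A4) gives $\kappa$ independent identities.

With $(\eta,W,\rho)=(\delta\xi,\delta w,\delta r)$, the linearized constraints are

$$\operatorname{div}W=0,\qquad\Delta\eta_f=r_fW_f+\rho_fw_f .\tag{A5}$$

**Step 3: Areas and angles.** We temporarily use a diagonal metric with $|dy_i|^2=g_i$ and $|dh|^2=1/\varepsilon$. Up to a constant factor common to all faces,

$$A_f^2=|w_f|^2+\varepsilon|\xi_t\wedge w_f|^2 .\tag{A6}$$

The angles satisfy

$$\frac{\sin^2\theta_f}{\varepsilon}=\frac{|\Delta\xi_f|^2+\varepsilon|\xi_t\wedge\xi_{t'}|^2}{(1+\varepsilon|\xi_t|^2)(1+\varepsilon|\xi_{t'}|^2)} .\tag{A7}$$

## APPENDIX B: A QUADRATIC FORM ON THE FACES

We now treat $y,h,g$ as indeterminates, and put $k=\mathbb Q(y,h)$ and $L=k(g_1,\dots,g_p)$. For a scalar function $z$ on the faces, define

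$$Q(z)=\sum_f r_f\,z_f^2 .$$

Call $z$ *balanced* if $\sum_fr_fz_fw_f=0$. Call it *uniform* if $z_f=w_f(u)$ for a single vector $u$.

Uniform functions are flows, and flows are balanced by (A1) and (A2). It follows that $Q$ vanishes on uniform functions, and that adding a uniform function to a balanced one does not change $Q$. Fix a simplex $t_0$ and $p$ of its faces, called the *reference faces*.

**Lemma 1.** *Let $\mu_\alpha$ be distinct squarefree monomials in the $g_i$, and let $z^\alpha\in L^F$ be balanced. If $\sum_\alpha\mu_\alpha Q(z^\alpha)=0$, then every $z^\alpha$ is uniform.*

Steps 1–3 of the proof work over $k_2=\mathbb F_2(y,h)$. They show that any $z\in k_2^F$ with $Q(z)=0$ is uniform.

**Step 1: A relation around each hinge.** Let $m_f$ be the last component of $w_f$. It is the determinant with columns $(1,y_{v,1},\dots,y_{v,p-1})$, $v\in f$. In characteristic two,

$$r_f=\frac{\xi_{t,p}+\xi_{t',p}}{m_f},\qquad \xi_{t,p}=\frac{1}{[t]}\sum_{v\in t}h_v\,m_{t\setminus v},\qquad [t]=\sum_{v\in t}y_{v,p}\,m_{t\setminus v}.$$

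Fix a vertex $x$. Put $r_{f,x}=\partial r_f/\partial h_x$ and $\beta_t=\partial\xi_{t,p}/\partial h_x$. Then $\beta_t=m_{t\setminus x}/[t]$ if $x\in t$, and $\beta_t=0$ otherwise. In both cases $\partial\beta_t/\partial y_{x,p}=\beta_t^2$, so

$$\frac{\partial^2r_f}{\partial y_{x,p}\,\partial h_x}=\frac{\beta_t^2+\beta_{t'}^2}{m_f}=r_{f,x}^2\,m_f .$$

For a hinge $\sigma=\{v_1,\dots,v_{p-1}\}$, let $D_\sigma=\prod_{i=1}^{p-1}\partial/\partial y_{v_i,i}$. Then $D_\sigma m_f$ equals $1$ if $\sigma\subset f$ and $0$ otherwise.

Derivatives annihilate squares in characteristic two. Applying $D_\sigma\,\partial_{y_{x,p}}\partial_{h_x}$ to $Q(z)=0$ therefore gives $\sum_{f\supset\sigma}r_{f,x}^2z_f^2=0$. Squaring is additive and injective, so

$$\sum_{f\supset\sigma}r_{f,x}\,z_f=0\qquad\text{for every hinge }\sigma\text{ and vertex }x.\tag{B1}$$

**Step 2: Solving the relations.** Regard affine functions of $y$ as linear forms on $k_2^{p+1}$, with the point $y$ represented by $(1,y)$. Set $\lambda^t_x=0$ if $x\notin t$.

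For $t=f\cup v$, put $\hat w_f=[t]\lambda_v^t$. This is the determinant of the columns of $f$ and one variable column, so it does not depend on $t$. Its linear part is $w_f$. The form $\lambda_x^t+\lambda_x^{t'}$ vanishes at the vertices of $f=t\cap t'$, so it is a multiple of $\hat w_f$. Comparing linear parts gives

$$\lambda_x^t+\lambda_x^{t'}=r_{f,x}\,\hat w_f .\tag{B2}$$

The forms $\hat w_f$, $f\subset t$, are a basis. So there is a unique $Z_t\in k_2^{p+1}$ with $z_f=\hat w_f(Z_t)$ for all $f\subset t$.

Let $f=t\cap t'$, choose $x\in f$, and take $\sigma=f\setminus x$ in (B1). A face contributes only if one of its two simplices contains $x$. That simplex then contains $f$, so it is $t$ or $t'$. The contributing faces are thus $t\setminus x$, $t'\setminus x$ and $f$. By (B2), their contributions are

$$\lambda_x^t(Z_t),\qquad\lambda_x^{t'}(Z_{t'}),\qquad(\lambda_x^t+\lambda_x^{t'})(Z_t).$$

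Adding them gives $\lambda^{t'}_x(Z_t+Z_{t'})=0$ for every $x\in f$. The same holds for the remaining vertex of $t'$, because $\hat w_f(Z_t)=z_f=\hat w_f(Z_{t'})$. Hence $Z_t=Z_{t'}$. By connectedness, all $Z_t$ equal one vector $(Z_0,u)$.

**Step 3: The extra component vanishes.** Let $e_0=(1,0,\dots,0)$ and $\zeta_f=\hat w_f(e_0)$, so that $z_f=w_f(u)+Z_0\zeta_f$. Since $Q$ is additive in characteristic two, $Q(z)=Z_0^2\,Q(\zeta)$.

Put $H_t=\sum_xh_x\lambda_x^t(e_0)$. By (B2), $r_f\zeta_f=H_t+H_{t'}$. Also $\sum_{f\subset t}\zeta_f=[t]$. Therefore

$$Q(\zeta)=\sum_t[t]\,H_t=\sum_t\sum_{x\in t}h_x\det(y_v)_{v\in t\setminus x}=\sum_t\det(q_v)_{v\in t}.$$

Different simplices contribute different monomials, so $Q(\zeta)\neq0$. Thus $Z_0=0$, and $z$ is uniform.

**Step 4: Characteristic zero.** We reduce modulo 2, as in [12]. Suppose that $z\in k^F$ is nonzero, vanishes on the reference faces, and has $Q(z)=0$.

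The $w_f$ and $r_f$ lie in the localization of $\mathbb Z[y,h]$ at the prime $(2)$, because $[t]$ and $m_f$ are nonzero modulo 2. Multiply $z$ by a power of 2 so that its entries lie in this ring and are not all divisible by 2. Its reduction is nonzero, and it is uniform by Steps 1–3. But a uniform function vanishing on the reference faces is zero.

This contradiction shows that $Q(z)\ne0$ for every nonzero $z\in k^F$ that vanishes on the reference faces.

**Step 5: The metric variables.** Subtract uniform functions so that all $z^\alpha$ vanish on the reference faces. Clear a common denominator, so that they are polynomials in $g$ with coefficients in $k^F$. Order the monomials in $g$ lexicographically.

If $z^\alpha\neq0$, Step 4 applies to its leading coefficient. The leading monomial of $\mu_\alpha Q(z^\alpha)$ is therefore $\mu_\alpha$ times a square. These monomials are distinct for distinct $\alpha$, so the largest cannot cancel. Hence all the modified $z^\alpha$ vanish. ∎

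**Lemma 2.** *If a linear map $M$ on covectors over $L$ satisfies $\langle w_f,Mw_f\rangle=0$ for every face $f$, then $M$ is skew-adjoint.*

*Proof.* Two faces $f,f'$ of $t_0$ share a hinge $\sigma$. The other simplex on $f$ supplies a third face $f''\supset\sigma$. The covectors $w_f,w_{f'},w_{f''}$ are pairwise independent, and they lie in the two-dimensional annihilator of the directions of $\sigma$.

A quadratic form on a plane that vanishes on three distinct lines is zero. Hence $\langle w_f,Mw_{f'}\rangle+\langle Mw_f,w_{f'}\rangle=0$. This also holds for $f=f'$, and the covectors of the faces of $t_0$ span. ∎

## APPENDIX C: PROOF OF THEOREM 1

**Step 1: Variations at fixed areas.** By (A6), a solution of (A5) preserves the areas when

$$\langle w_f,W_f\rangle+\varepsilon\,\langle\xi_t\wedge w_f,\ \eta_t\wedge w_f+\xi_t\wedge W_f\rangle=0 .\tag{C1}$$

We claim that the solutions of (A5) and (C1) over $L(\varepsilon)$ form a space of dimension at most $\kappa$. Add the $\kappa$ linear conditions

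$$\eta_{t_0}=0,\qquad\langle w_f,W_{f'}\rangle=\langle W_f,w_{f'}\rangle\quad\text{for all pairs of reference faces}.\tag{C2}$$

It suffices to show that only the zero solution remains. Otherwise, choose a solution that is polynomial in $\varepsilon$ and whose value $(\eta^0,W^0,\rho^0)$ at $\varepsilon=0$ is nonzero.

Pair $\Delta\eta=rW+\rho w$ with the flow $W$. Equations (A1) and (C1) give

$$\sum_fr_f|W_f|^2=\varepsilon\sum_f\rho_f\,\langle\xi_t\wedge w_f,\ \eta_t\wedge w_f+\xi_t\wedge W_f\rangle .\tag{C3}$$

At $\varepsilon=0$ this reads $\sum_ig_i\,Q(W^0_i)=0$, where the components $W^0_i$ are flows. By Lemma 1, $W_f^0=Mw_f$ for a single linear map $M$. By (C1) and Lemma 2, $M$ is skew-adjoint. By (C2) it is also self-adjoint. Hence $W^0=0$.

The left side of (C3) is now divisible by $\varepsilon^2$. Put $U_f=\eta^0_t\wedge w_f$. The coefficient of $\varepsilon$ in (C3) gives

$$\sum_f\rho_f^0\,\langle\xi_t\wedge w_f,U_f\rangle=0 .\tag{C4}$$

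Since $\Delta\eta^0_f=\rho^0_fw_f$, we also have $U_f=\eta^0_{t'}\wedge w_f$. So $(\operatorname{div}U)_t=\eta_t^0\wedge(\operatorname{div}w)_t=0$, and $U$ is a flow. Moreover,

$$\Delta(\xi\wedge\eta^0)_f=\rho_f^0\,\xi_t\wedge w_f-r_fU_f .$$

Pairing this with $U$ and using (A1) and (C4), we find

$$0=\sum_fr_f|U_f|^2=\sum_{i<j}g_ig_j\,Q(U_{ij}).$$

By Lemma 1, $U_f=\Lambda w_f$ for a single linear map $\Lambda$. The $w_f$ of any one simplex span, so $\eta_t^0\wedge a=\Lambda a$ for every $t$ and every covector $a$. As $p\ge2$, this makes $\eta^0_t$ independent of $t$. Then (C2) gives $\eta^0=0$, and hence $\rho^0=0$. This contradiction proves the claim.

**Step 2: Variations at fixed angles.** Consider (A5) together with the vanishing of the variation of (A7). We claim that the solution space over $L(\varepsilon)$ has dimension at most $\kappa+1$. The coefficients are regular at $\varepsilon=0$, and specialization cannot increase the rank, so it suffices to prove the bound at $\varepsilon=0$.

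There the extra equation is $\langle w_f,\Delta\eta_f\rangle=0$. Put $z_f=c_f\Delta\eta_f=W_f+c_f\rho_fw_f$. Each component $z_i$ is balanced, by (A1) applied to the flow $w$. Also

$$\sum_ig_i\,Q(z_i)=\sum_f\langle\Delta\eta_f,\ W_f+c_f\rho_fw_f\rangle=0 .$$

Lemmas 1 and 2 give $z_f=Mw_f$ with $M$ skew-adjoint. Hence $\Delta\eta=M\Delta\xi$, so $\eta_t=u+M\xi_t$ for a constant $u$.

Next, $c_f\rho_fw_f=Mw_f-W_f$ is a flow. The only linear relation among the $w_{t,f}$ of a simplex is that their sum vanishes, so $c_f\rho_f$ is the same constant on all faces. The solution is determined by $u$, $M$ and this constant, which are $\kappa+1$ parameters.

**Step 3: Return to the Euclidean metric.** Each of the two bounds says that some minor is a nonzero rational function of $(y,h,g,\varepsilon)$. Choose a real point with $g_i>0$ and $\varepsilon>0$ at which both minors are defined and nonzero.

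The rescaling $y_i\mapsto y_i/\sqrt{g_i}$, $h\mapsto\sqrt\varepsilon\,h$ carries this metric to the standard one. It transforms both linear systems by an invertible change of variables. So both bounds hold at one configuration $q$ in the standard metric. The coefficients are rational in $q$, so the bounds hold for generic $q$.

**Step 4: The nonlinear problem.** Near $q$, the identities (A4) express $\kappa$ components of $C$ as linear combinations, with smooth coefficients, of the remaining components $C'$. Consider

$$(C',A^2):\ \mathbb R^{pn+F}\longrightarrow\mathbb R^{pn-\kappa}\times\mathbb R^F .$$

By Steps 1 and 3, the kernel of its differential at $q$ has dimension at most $\kappa$. The differential is therefore surjective. So the solutions of (A3) form a manifold of dimension $F+\kappa$, with tangent space (A5), on which the area map is a submersion.

The compact group $SO(p+1)$ acts freely on placed simplices and preserves areas. The quotient has dimension $F$, and the area map on it is a local diffeomorphism. This proves (a) and (b).

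By Steps 2 and 3, the kernel of $d\theta$ on the quotient has dimension at most one. It contains the overall rescaling, so $d\theta$ has rank $F-1$, and (3) is its only relation. All $A_f$ are positive, so any $F-1$ of the $d\theta_f$ have this same kernel. Rescaling changes every area. This proves (c). ∎

**Step 5: The Corollary.** Before closure is imposed, $(N,A)$ and $(\xi,c)$ are equivalent local coordinates. The gradient of $S$ with respect to $N_t$ is $-\sum_{f\subset t}A_f\nu_{t,f}$. Its wedge product with $N_t$ is a fixed multiple of $(dh-\xi_t)\wedge C_t$.

The kernel of the Hessian of $S$ thus consists of the variations with $\delta C=0$ and $\delta A=0$. By Step 4 these are the rotations. By (b) the stationary value is a smooth function of the areas, and by (3) its gradient is $\theta$. Part (c) then gives the corank. ∎

## APPENDIX D: BOUNDARIES AND CONVEX POLYTOPES

### 1. Proof of Theorem 2

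Attach to $K$ a cone over its whole boundary. The resulting complex $\widehat K$ has the properties listed at the start of Appendix A. A generic $q$ for $K$ extends to a generic configuration of $\widehat K$.

The variables for $K$ are the $\xi_t$, the $c_f$ of interior faces and the $w_{t,f}$ of boundary faces. Their number is $pn+F_i+pF_b$, and they satisfy $pn$ closure equations.

If $t$ has a boundary face, its closure equation can be solved for the $w_{t,f}$ of that face, which appears in no other equation. The remaining equations are $C_t=0$ for simplices without boundary faces. They coincide with the corresponding equations of $\widehat K$.

By Step 4 of Appendix C, every linear relation among the differentials $dC_t$ of $\widehat K$ has coefficients $u+J\xi_t$. If the relation involves only simplices of $K$, then $u+J\xi_t=0$ on all cone simplices. One cone simplex and its $p$ neighbours in the cone have affinely independent $\xi_t$, so $u=0$ and $J=0$.

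All $pn$ equations of $K$ are thus independent, and dividing by rotations gives (4). Finally, restricting to $K$ the geometries supplied by Theorem 1(b) for $\widehat K$ realizes all nearby areas, smoothly in those areas. ∎

### 2. Proof of Theorem 3

Let $P$ have $n$ facets. For adjacent facets put $\omega_{tt'}=A_f/\sin\theta_f$. Closure becomes

$$C_t:=\sum_{t'}\omega_{tt'}N_{t'}-s_tN_t=0,\qquad s_t=\sum_{t'}\omega_{tt'}\,N_t\cdot N_{t'} .$$

Here $C_t\perp N_t$, so these are $pn$ equations in $pn+F$ variables. They satisfy the $\kappa$ independent identities $\sum_tN_t\wedge C_t=0$.

Let $\Omega$ be the symmetric matrix with entries $\omega_{tt'}$ for adjacent facets, $-s_t$ on the diagonal, and zero elsewhere. At $P$ it is the Hessian of the volume with respect to the support numbers. Izmestiev [15, Theorem 2.4] proved that its kernel consists exactly of the vectors $(u\cdot N_t)_t$ with $u\in\mathbb R^{p+1}$.

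Suppose that vectors $v_t\perp N_t$ satisfy $\sum_tv_t\cdot\delta C_t=0$ for all variations at $P$. Varying $\omega$ gives

$$v_t\cdot N_{t'}+v_{t'}\cdot N_t=0\qquad\text{for adjacent }t,t'.$$

Varying $N$ shows that $(\Omega v)_t$ is parallel to $N_t$. But

$$N_t\cdot(\Omega v)_t=-v_t\cdot\sum_{t'}\omega_{tt'}N_{t'}=-s_t\,v_t\cdot N_t=0 .$$

Hence $\Omega v=0$, and $v_t=MN_t$ for a single matrix $M$.

We finish as in the transversality argument of [15]. The vector $(M+M^{T})N_t$ is orthogonal to $N_t$ and to the normals of all adjacent facets. These normals span $\mathbb R^{p+1}$, so this vector vanishes for every $t$, and $M$ is antisymmetric.

The $\kappa$ known identities therefore account for all relations. The solution set is smooth of dimension $F+\kappa$, and its quotient by rotations has dimension $F$. ∎
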